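\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Ed}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\gen}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp Stability Conditions and Exponential Ergodicity for\\ Piecewise Deterministic Metapopulations on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Montagnon's metapopulation model, in which the patches of a directed graph grow deterministically and exchange population at random times. For multiplicative and for unitary transfers, we give a stability condition valid on every graph. It is necessary and sufficient when the growth functions are nonincreasing. It implies exponentially fast convergence with weight $e^{\eta|x|}$, where earlier results gave no rate and the weight $e^{\eta\sqrt{|x|}}$. We then find optimal weights: the exact range of $\eta$ for multiplicative models with nonincreasing growth, the superexponential order for unitary models, and the exact constant for unitary power models on symmetric graphs.
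\end{abstract}

\noindent{\bf Keywords:} metapopulations, piecewise deterministic Markov processes, stability region, exponential ergodicity, stationary tails

\section{Introduction}

A metapopulation is a family of local populations, or patches, that exchange individuals along the edges of a network. With cattle trade in mind, Montagnon \cite{Mon} introduced a Markov model $X=(X_1,\dots,X_n)$ in which patch $i$ follows the equation $\dot x_i=\phi_i(x_i)$ and sends a random amount $z$ to patch $j$ at rate $\theta_{ij}(x)$. His two basic examples have \emph{constant growth}: $\phi_i\equiv c_i$ if $c_i\ge0$, and $\phi_i(y)=c_i\one_{y>0}$ if $c_i<0$, in which case $i$ is called a sink. Their transfers are given by
\begin{align}
&\textbf{multiplicative uniform setting:}&&\theta_{ij}\text{ constant},&&z\text{ uniform on }[0,x_i];\label{mu}\\
&\textbf{unitary power setting:}&&\theta_{ij}(x)=(1\vee x_i)^\beta,\ \ 0<\beta\le1,&&z=1\wedge x_i.\label{up}
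\end{align}

The main results of \cite{Mon}, Theorems 2 and 5, concern graphs in which every patch leads to every sink. In the examples above they give positive Harris recurrence when $\sum_ic_i<0$. They also give convergence to equilibrium, without a rate, for test functions bounded by $e^{\eta\sqrt{|x|}}$, where $|x|$ is the total population and $\eta$ is small. The case of other graphs is left open there, and we know of no later improvement of these theorems.

We first settle the case of an arbitrary graph (Theorem \ref{general}). With constant growth, the process is stable if and only if
\[
a_K+\sum_{i\in K}c_i<0\quad\text{for every closed communicating class }K,
\]
where $a_K$ is the stationary inflow into $K$. Convergence is then exponentially fast, with weight $e^{\eta|x|}$. We next determine the best weights. In setting \eqref{mu}, the weight $e^{\eta|x|}$ is admissible exactly for $\eta<\eta^*$, and $\eta^*$ is characterized by one inequality for each cut of the graph (Theorem \ref{mult}). In setting \eqref{up}, on the graphs of \cite{Mon}, the correct weight is $e^{\kappa|x|^{1+\beta}}$ (Theorem \ref{unit}), and the critical $\kappa$ is explicit on symmetric graphs (Theorem \ref{constant}).

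Several of our tools have precedents. Averaging a drift over an autonomous ergodic component is the principle of Foss, Shneer and Tyurlikov \cite{FST}, and drift conditions with state-dependent steps are those of Meyn and Tweedie \cite{MT}. That mobility pools the capacities of all nodes was shown for a queueing model by Simatos and Tibi \cite{ST}. Theorem \ref{mult} uses Loynes' backward construction \cite{Loy}. It is close in spirit to the saturation rule of Baccelli and Foss \cite{BF} and to Lelarge's tail exponent for monotone-separable networks \cite{Lel}, although here each set of patches has its own saturated system. Our minorization starts from the emptying paths of \cite{Mon} and varies the jump times, as is done there and in \cite{BLMZ}.

Section \ref{s:model} defines the model and Section \ref{s:results} states the theorems. Section \ref{s:criteria} presents the boundedness, petiteness and ergodicity criteria behind them, and Section \ref{s:proofs} contains the proofs. The Appendix discusses two restrictions that Theorem 2 of \cite{Mon} requires. No result of \cite{Mon} is used in our proofs.

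We write $x_A=(x_i)_{i\in A}$ and $|x_A|=\sum_{i\in A}x_i$, and $(e_i)$ is the canonical basis of $\R^n$. The letter $C$ denotes constants that may change from line to line.

\section{The piecewise deterministic metapopulation model}\label{s:model}

Let $\G=(\V,\Ed)$ be a directed graph without loops on $\V=\{1,\dots,n\}$. We say that $i$ \emph{leads to} $j$ if there is a path, possibly of length zero, from $i$ to $j$. A \emph{closed class} is a strongly connected component that no edge leaves. Let $U$ be the set of patches that belong to no closed class. The following is assumed throughout.

\begin{hyp}\label{growth}
Each $\phi_i:\R_+\to\R$ is bounded and Borel, and each patch is of one of three types:
\begin{itemize}
\item a \emph{source}: $\phi_i>0$ and $1/\phi_i$ is locally bounded on $\R_+$;
\item a \emph{neutral patch}: $\phi_i\equiv0$;
\item a \emph{sink}: $\phi_i(0)=0$, $\phi_i<0$ on $(0,\infty)$ and $1/\phi_i$ is integrable on bounded intervals.
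\end{itemize}
There is at least one source, and every neutral patch can be reached from a source.
\end{hyp}

Set $M=\sum_i\sup|\phi_i|$, $\overline c_i=\limsup_{y\to\infty}\phi_i(y)$ and $\underline c_i=\liminf_{y\to\infty}\phi_i(y)$. We write $c_i$ when these two numbers agree. With $H_i(y)=\int_0^y du/|\phi_i(u)|$, the flow of patch $i$ is
\begin{equation}\label{flow}
\Phi_i(y,t)=H_i^{-1}(H_i(y)+t)\ \text{ for a source},\qquad \Phi_i(y,t)=H_i^{-1}\big((H_i(y)-t)_+\big)\ \text{ for a sink}.
\end{equation}
Transfers take place along edges only. For $(i,j)\in\Ed$, the process jumps from $x$ to $x+z(e_j-e_i)$ at a Borel rate $\theta_{ij}(x)$ such that
\[
\Theta(x_i)\le\theta_{ij}(x)\le\alpha\,\Theta(x_i),
\]
where $\alpha\ge1$ and $\Theta:\R_+\to(0,\infty)$ is nondecreasing. The model is always of one of the next two kinds.

\begin{defin}\label{settings}
The model is \emph{unitary} if $\Theta(y)\to\infty$ as $y\to\infty$ and $z=1\wedge x_i$.

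It is \emph{multiplicative} if $\Theta$ is constant, $z=\xi x_i$ with $\xi$ drawn from a law $\mu_{ij}$ on $(0,1)$, and at least one of the following holds:
\begin{itemize}
\item[(M1)] for each sink, $1/\phi_i$ is locally bounded on $(0,\infty)$;
\item[(M2)] each $\mu_{ij}$ dominates a positive multiple of the Lebesgue measure of some interval.
\end{itemize}
\end{defin}

Condition (M2) is assumed in \cite{Mon}. Condition (M1) holds as soon as the growth functions of the sinks are continuous or monotone on $(0,\infty)$, and the $\mu_{ij}$ are then arbitrary laws on $(0,1)$.

Transfers preserve $|X|$, so $t\mapsto|X(t)|$ is $M$-Lipschitz. Hence $X$ does not explode, and Dynkin's formula holds for every $\mathcal C^1$ function $f$, with
\[
\gen f(x)=\sum_i\phi_i(x_i)\partial_if(x)+\sum_{(i,j)\in\Ed}\theta_{ij}(x)\,\E\big[f(x+z(e_j-e_i))-f(x)\big].
\]
Let $(P_t)$ be the semigroup. For $F\ge1$, we call $X$ \emph{exponentially $F$-ergodic} if it is positive Harris recurrent, its invariant probability $\pi$ integrates $F$, and there are $\gamma>0$ and a locally bounded function $C(\cdot)$ such that
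\[
\sup_{|g|\le F}|P_tg(x)-\pi(g)|\le C(x)e^{-\gamma t}\qquad(x\in\R_+^n,\ t\ge0).
\]
Finally, put $F_\eta(x)=e^{\eta|x|}$.

\section{Stability and optimal weights}\label{s:results}

\subsection{The stability condition on an arbitrary graph}

\begin{hyp}\label{auto}
For $i\in U$, the rates $\theta_{ij}(x)$ depend on $x_U$ only.
\end{hyp}

This holds if $\G$ is strongly connected, or if each $\theta_{ij}$ is a function of $x_i$. It makes $X_U$ a Markov process, and we shall see that $X_U$ always has a unique invariant probability $\pi_U$. For a closed class $K$, let $I_K(t)$ be the population transferred from $U$ to $K$ during $[0,t]$, and define
\[
a_K=\E_{\pi_U}[I_K(1)],\qquad \overline\Delta_K=a_K+\sum_{i\in K}\overline c_i,\qquad \underline\Delta_K=a_K+\sum_{i\in K}\underline c_i,
\]
with $a_K=0$ if $U$ is empty.

\begin{theorem}\label{general}
Consider a multiplicative or unitary model that satisfies Assumption \ref{auto}.
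\begin{itemize}
\item[(i)] If $\overline\Delta_K<0$ for every closed class $K$, then $X$ is exponentially $F_\eta$-ergodic for some $\eta>0$.
\item[(ii)] If $\underline\Delta_K>0$ for some $K$, then $|X_K(t)|\to\infty$ almost surely, from every initial state.
\item[(iii)] If $a_K+\sum_{i\in K}\inf\phi_i\ge0$ for some $K$, then $X$ has no invariant probability.
\end{itemize}
In particular, if the $\phi_i$ are nonincreasing, $X$ is positive Harris recurrent if and only if $a_K+\sum_{i\in K}c_i<0$ for every closed class $K$.
\end{theorem}

On a strongly connected graph, the condition in (i) is $\sum_i\overline c_i<0$, which is that of \cite{Mon}.

\begin{example}\label{explicit}
Suppose that growth is constant and that $U$ contains no sink. In the multiplicative case take constant rates and set $q_{ij}=\theta_{ij}\int\xi\,\mu_{ij}(d\xi)$. In the unitary case take $\theta_{ij}(x)=q_{ij}\Theta(x_i)$. Let $h_K(i)$ be the probability that the Markov chain on $\V$ with rates $q_{ij}$, started at $i$, ends in $K$. Then $I_K(t)+\sum_{i\in U}h_K(i)(X_i(t)-c_it)$ is a martingale, so $a_K=\sum_{i\in U}h_K(i)c_i$. Stability is therefore equivalent to $\sum_{i\in\V}h_K(i)c_i<0$ for every $K$.
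\end{example}

\subsection{Multiplicative models}

In this subsection the rates are constant and the $\phi_i$ are nonincreasing, as in setting \eqref{mu}. For a nonempty set $A\subset\V$, let $\partial A$ be the set of edges leaving $A$, and let $\theta(\partial A)$ be the sum of their rates. Let $X^A$ be the process on $\V\setminus A$, started empty, in which the population sent to $A$ is lost. The net production of the network when $A$ is saturated and sends nothing out is
\[
G_A(t)=t\sum_{i\in A}c_i+\int_0^t\sum_{i\notin A}\phi_i(X^A_i(s))\,ds .
\]
For $\eta>0$, the function $t\mapsto\log\E e^{\eta G_A(t)}$ will be seen to be subadditive, so we may set
\[
\Lambda_A(\eta)=\lim_{t\to\infty}\frac1t\log\E e^{\eta G_A(t)}=\inf_{t>0}\frac1t\log\E e^{\eta G_A(t)} .
\]

\begin{theorem}\label{mult}
Consider a multiplicative model with constant rates and nonincreasing growth functions, such that $\overline\Delta_K<0$ for all $K$. Then the limit
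\[
\eta^*=-\lim_{r\to\infty}\frac1r\log\pi(|x|>r)\in(0,\infty]
\]
exists, and $\pi(|x|>r)\ge e^{-\eta^*r}$ for all $r>0$. For $\eta>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\eta<\eta^*$;
\item[(b)] $\pi(F_\eta)<\infty$;
\item[(c)] $\Lambda_A(\eta)<\theta(\partial A)$ for every nonempty $A\subset\V$;
\item[(d)] $X$ is exponentially $F_\eta$-ergodic.
\end{itemize}
\end{theorem}

Condition (c) compares the cost of keeping the edges of a cut silent with the population gained in the meantime.

\begin{example}
The integral in $G_A(t)$ is $|X^A(t)|$ plus the population lost to $A$, so it is nonnegative. Hence
\[
\sum_{i\in A}c_i\le\frac{\Lambda_A(\eta)}\eta\le\sum_{i\in A}c_i+\sum_{i\notin A}\phi_i(0).
\]
Take constant growth with $\sum_ic_i<0$. For a source $1$ and a sink $2$, these bounds give $\eta^*=\theta_{12}/c_1$, whatever the transfer laws. On the complete graph with common rate $\theta$, and with a single source or a single sink, they give $\eta^*=(n-1)\theta/\sum_i(c_i)_+$.
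\end{example}

\subsection{Unitary models}

Here Assumption \ref{auto} is not needed. We suppose instead that
\begin{equation}\label{strong}
\sum_{i\in K}\overline c_i+\sum_{i\notin K}\sup\phi_i<0\quad\text{for every closed class }K.
\end{equation}
Each of the two alternative hypotheses of \cite[Theorem 5]{Mon} implies \eqref{strong}, because there a single closed class contains all the sinks. The function $\Theta$ is subadditive in \cite{Mon}, so it satisfies the doubling condition below.

\begin{theorem}\label{unit}
Consider a unitary model that satisfies \eqref{strong} and $\sup_y\Theta(2y)/\Theta(y)<\infty$. Then there is $\kappa>0$ such that $X$ is exponentially $F$-ergodic with
\[
F(x)=\exp\big(\kappa\,|x|\,\Theta(|x|)\big).
\]
If $\underline c_i>0$ for some $i$, this order is optimal: $\pi(|x|>r)\ge e^{-Cr\Theta(r)}$ for large $r$.
\end{theorem}

As the rates are specified only up to the factor $\alpha$, an exact constant requires a more precise model. Consider setting \eqref{up}. For $y\in\R_+^n$, put
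\[
\D(y)=\frac12\sum_{(i,j)\in\Ed}\big(y_i^{\beta/2}-y_j^{\beta/2}\big)^2,\qquad g(y)=\sum_i\phi_i(y_i).
\]
The form $\D$ is the Donsker--Varadhan functional \cite{DV} of the graph, evaluated at $(y_i^\beta)$.

\begin{theorem}\label{constant}
In setting \eqref{up}, suppose that $\G$ is connected and symmetric and that $\sum_ic_i<0$. Then
\[
-\lim_{r\to\infty}\frac{\log\pi(|x|>r)}{r^{1+\beta}}=\kappa^*:=\frac1{1+\beta}\min\Big\{\frac{\D(y)}{g(y)}:\ |y|=1,\ g(y)>0\Big\}\in(0,\infty).
\]
Moreover, $X$ is exponentially $e^{\kappa|x|^{1+\beta}}$-ergodic for every $\kappa\in(0,\kappa^*)$.
\end{theorem}

\begin{example}
Stability alone does not give superexponential tails. In setting \eqref{up}, take $\Ed=\{(1,2),(1,3)\}$ and $c=(3,-2,-2)$. This model is stable by Example \ref{explicit}. From a bounded set of initial states, with probability at least $e^{-Ct}$, patch $1$ is emptied into patch $2$ during each of the first $t$ unit intervals and sends nothing to patch $3$. The population then grows linearly, so $\pi(|x|>r)\ge e^{-Cr}$ for large $r$.
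\end{example}

\section{Stability criteria}\label{s:criteria}

The statements of this section cover both kinds of model and do not use Assumption \ref{auto}.

\subsection{Criteria for boundedness}

The first estimate says that a patch is rarely small while some patch upstream is very large. Set
\[
\mathcal B(L,L')=\{x:\ x_i\ge L'\text{ and }x_j<L\text{ for some }i,j\text{ such that }i\text{ leads to }j\}.
\]

\begin{prop}\label{spread}
For all $L,\eps>0$ there are $L'\ge L$ and $C$ such that, for all $x$ and $t$,
\[
\E_x\int_0^t\one_{\mathcal B(L,L')}(X(s))\,ds\le\eps t+C .
\]
\end{prop}

As a consequence, a large population leaves $U$ quickly. Let $I=\sum_KI_K$.

\begin{prop}\label{drain}
For every $D>0$ there are $T,B,R\ge1$ such that $\E_x[I(T)\wedge B]\ge DT$ whenever $|x_U|\ge R$.
\end{prop}

\subsection{Criterion for petiteness}

\begin{prop}\label{small}
(a) Suppose that every patch leads to a sink. Then, for every $R$ and all large $T$, there is a nonzero measure $\nu$ such that $P_T(x,\cdot)\ge\nu$ whenever $|x|\le R$.

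(b) Suppose that a source leads to the closed class $K$. Then, for all $R$ and $L$, there is $T$ such that $\P_x(|X_K(T)|\ge L,\ |X_U(T)|\le1)$ is bounded away from $0$ on $\{|x_U|+|x_K|\le R\}$.
\end{prop}

\subsection{Criterion for ergodicity}

The last criterion is standard in substance \cite{HM,MT}. We apply it to $X$ and, under Assumption \ref{auto}, to $X_U$.

\begin{prop}\label{ergo}
Let $W\ge1$ be continuous, and consider the property
\begin{equation}\label{lyap}
P_tW\le C(1+e^{-\gamma t}W)\quad\text{for all }t\ge0,\text{ for some }C,\gamma>0 .
\end{equation}
(a) Suppose that $P_tW\le e^{C_0t}W$ for all $t$. Suppose also that there are $\lambda\in(0,1)$, $b$ and $T$ such that each $x$ admits $\tau\in[1,T]$ with $P_\tau W(x)\le\lambda W(x)+b$. Then \eqref{lyap} holds.

(b) If \eqref{lyap} and the conclusion of Proposition \ref{small}(a) hold, and if $W$ tends to infinity at infinity, then the process is exponentially $W$-ergodic.
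\end{prop}

\section*{Conclusion}

For nonincreasing growth functions, and under Assumption \ref{auto}, stability is now characterized on every graph and always comes with exponential convergence. Some questions remain. For non-monotone growth, we have not fully treated the case $\underline\Delta_K\le0\le\overline\Delta_K$, nor found the exact exponent. We have not determined the constant of Theorem \ref{constant} on non-symmetric graphs, and we have not tried to optimize the rate $\gamma$.

\section{Proofs}\label{s:proofs}

\subsection{Boundedness criteria}

\begin{proof}[Proof of Proposition \ref{spread}]
Consider first one edge $(i,j)$ and the set $\mathcal S=\{x_i\ge L',\,x_j<L\}$. We construct a bounded nondecreasing $\mathcal C^1$ function $\psi$, a level $L'\ge L$ and $\rho>0$ such that $f(x)=\psi(x_j)$ satisfies
\begin{equation}\label{edge}
\gen f\ge\rho(\one_{\mathcal S}-\eps).
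\end{equation}
Note that transfers into $j$ cannot decrease $f$.

In the unitary case, take $0\le\psi'\le1$, with $\psi(y)=y$ on $[0,L+1]$ and $\psi$ constant on $[L+2,\infty)$. For $L'\ge1$ we have $\gen f\ge\Theta(L')\one_{\mathcal S}-M-n\alpha\Theta(L+3)$. This gives \eqref{edge} with $\rho=\Theta(L')$ when $L'$ is large.

In the multiplicative case, take $\psi(y)=1-(1+y)^{-s}$ with $s>0$. Then $\psi'\le s$ and
\[
\psi(y)-\psi((1-\xi)y)\le1-(1-\xi)^s .
\]
Since $\xi<1$, dominated convergence provides a small $s$ such that $\psi(L)\le1/4$ and such that the flow and the transfers out of $j$ contribute at least $-\eps\Theta/2$ to $\gen f$. Since $\xi>0$, we can then choose $L'$ with $\int\psi(\xi L')\mu_{ij}(d\xi)\ge3/4$. The edge $(i,j)$ contributes at least $\Theta/2$ on $\mathcal S$, so \eqref{edge} holds with $\rho=\Theta/2$.

By Dynkin's formula, \eqref{edge} gives $\E_x\int_0^t\one_{\mathcal S}(X(s))ds\le\eps t+C$, and this remains true if $L'$ is increased. Now set $L_0=L$. Choose $L_{k+1}\ge L_k$ such that this estimate holds for every edge, with levels $L_k,L_{k+1}$ and with $\eps/n^3$ in place of $\eps$. If $x\in\mathcal B(L_0,L_n)$, a shortest path between the two patches concerned contains an edge $(i,j)$ with $x_i\ge L_{k+1}$ and $x_j<L_k$ for some $k<n$. Summing over edges and over $k$ proves the claim with $L'=L_n$.
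\end{proof}

\begin{proof}[Proof of Proposition \ref{drain}]
Call $i\in U$ an exit if some edge joins it to a closed class. Every patch of $U$ leads to an exit. In both kinds of model there is $L\ge1$ such that $\theta_{ij}(x)\E[z\wedge L]\ge4D$ on every edge, as soon as $x_i\ge L$. Apply Proposition \ref{spread} with $\eps=1/8$, and set
\[
T=1\vee8C,\qquad B=2DT+L,\qquad R=nL'+(2D+M)T,\qquad\sigma=T\wedge\inf\{t:I(t)\ge2DT\}.
\]
Let $|x_U|\ge R$. If $\P_x(I(T)\ge2DT)\ge1/2$, we are done. Otherwise $\E_x\sigma\ge T/2$. Before time $\sigma$ we have $|X_U|\ge nL'$, so some exit holds at least $L$ unless $X\in\mathcal B(L,L')$. Let $\tilde I$ be obtained from $I$ by truncating each jump at $L$. Then $\tilde I(\sigma)\le I(T)\wedge B$, and the compensation formula gives
\[
\E_x\tilde I(\sigma)\ge4D\,(T/2-T/8-C)\ge DT.\qedhere
\]
\end{proof}

\subsection{Petiteness criterion}\label{s:bursts}

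We begin with two observations. Fix $R$ and a horizon $T$. If $|x|\le R$, then up to time $T$ the population is at most $R'=R+MT$ and the rates lie in $[\Theta(0),\alpha\Theta(R')]$. Prescribe a finite sequence of edges. The probability that the transfers in $[0,T]$ follow exactly this sequence, at times in $dt$ and with fractions in $d\xi$, is then at least $c\,dt\otimes\mu(d\xi)$. Here $\mu$ is the product of the relevant $\mu_{ij}$, absent in the unitary case, and $c>0$ does not depend on $x$. The same holds if we prescribe only the transfers issued from a set of patches that receives nothing from outside, $R$ being a bound on its initial population.

Next, a \emph{burst} along $(i,j)$ is a succession of $N$ transfers along this edge, separated by gaps in $[\delta,2\delta]$. In the multiplicative case we require fractions at least $\xi_0$, where $\xi_0>0$ is such that all $\mu_{ij}([\xi_0,1))$ are positive. As $N\to\infty$ and $N\delta\to0$, the effect of a burst converges, uniformly on $\{|x|\le R'\}$, to the instantaneous move of the whole population of $i$ to $j$. In the unitary case, if $N>R'+2$ and $2N\delta M\le1$, patch $i$ is exactly empty after the burst. Indeed, one of the first $N-1$ transfers has size less than $1$ and empties $i$, and each later one empties it again. We always take $2nN\delta\le1/3$.

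\begin{proof}[Proof of Proposition \ref{small}]
For (b), prescribe the transfers issued from $U\cup K$ as follows. None occurs until a time at which the source must hold at least $L+1$. Bursts then carry its population along a path to $K$. Finally the patches of $U$, taken by decreasing distance to $\V\setminus U$, each perform a burst towards a neighbour closer to $\V\setminus U$. For large $N$ and small $N\delta$ this has the required effect.

For (a), one value of $T$ suffices, by the Markov property. The horizons below depend on $R$, but not on $N$ and $\delta$. We do not use the existence of a source.

\medskip\noindent\textbf{Step 1: emptying the network.}
Number the patches that are not sinks $1,\dots,m$, by decreasing distance to the set of sinks. Patch $k$ performs a burst towards a neighbour closer to the sinks, starting at a time $t_k\in[k,k+1/3]$. It receives nothing afterwards. Then no transfer occurs until a fixed time $T_1$, large enough for all sinks to be empty.

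In the unitary case, and also if $m=0$, the state $X(T_1)$ is a function of the transfer times that does not involve $x$. This proves (a) in these cases. From now on the model is multiplicative and $m\ge1$.

\medskip\noindent\textbf{Step 2: refilling the neutral patches.}
List the neutral patches $j_1,j_2,\dots$ by decreasing distance from the set of sources. Starting at a time $s_k\in[T_1+k,T_1+k+1/3]$, perform consecutive bursts, again separated by gaps in $[\delta,2\delta]$, along a shortest path from the set of sources to $j_k$. Then wait until a fixed time $T_2$ at which the sinks are empty again. Let $u$ consist of the $t_k$ of the sources and of all the $s_k$, so that $u$ ranges over a cube $Q\subset\R^m$. Let $\omega$ consist of the other $t_k$, the gaps and the fractions. Then $X(T_2)=(f_{x,\omega}(u),0)$ for some map $f_{x,\omega}:Q\to\R^m$.

The flows are uniformly continuous on compact sets. Hence, as $N\to\infty$ and $N\delta\to0$, $f_{x,\omega}$ converges uniformly in $(x,\omega,u)$ to the map $f_0$ obtained with instantaneous complete moves. In this limit, the intermediate patches of each path are empty when it is used, and $j_k$ lies on no later path. So a source $i$ whose bursts start at times $v_0<\dots<v_l$ delivers the amounts $\Phi_i(0,v_1-v_0),\dots,\Phi_i(0,v_l-v_{l-1})$ to its $l$ neutral patches, and ends with $\Phi_i(0,T_2-v_l)$. Thus $f_0$ is continuous, injective and independent of $(x,\omega)$, and it has positive coordinates.

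By invariance of domain, $f_0(Q)$ contains a closed ball $\bar B(y,2\rho)$. Fix $N$ and $\delta$ such that $\|f_{x,\omega}-f_0\|\le\rho$ on $Q$. For $w\in\bar B(y,\rho)$, the continuous map $v\mapsto w+v-f_{x,\omega}(f_0^{-1}(v))$ sends $\bar B(y,2\rho)$ into itself. Brouwer's theorem gives a fixed point, so
\begin{equation}\label{cover}
\bar B(y,\rho)\subset f_{x,\omega}(Q).
\end{equation}

\noindent\textbf{Step 3: minorization.}
Assume (M1). The functions $H_i^{-1}$ are $M$-Lipschitz. On $[0,R']$, the function $H_i$ is Lipschitz for a source and $H_i\vee\delta$ is Lipschitz for a sink. By \eqref{flow}, all flows are Lipschitz on $[0,R']\times[\delta,T_2]$. Transfers are linear maps of bounded norm, so the $f_{x,\omega}$ have a common Lipschitz constant $\ell$. With \eqref{cover}, this gives
\[
\mathrm{Leb}(f_{x,\omega}^{-1}(A))\ge\ell^{-m}\,\mathrm{Leb}(A)\quad\text{for every Borel set }A\subset\bar B(y,\rho).
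\]
Integrating over $\omega$ yields $P_{T_2}(x,A\times\{0\})\ge c\,\mathrm{Leb}(A)$ for $|x|\le R$, with $c>0$.

Assume now (M2). By confining $u$ to a small cube, we can bring $X(T_2)$ as close as we wish to $(y,0)$. Let the patches $1,\dots,m$ then make one more transfer each, in quick succession, along the edges of Step 1, and wait for the sinks to empty. Take the $m$ fractions as the new parameter $u$, within the intervals given by (M2), and put all other parameters in $\omega$. In the limiting map, patch $k$ retains $1-u_k$ times a positive quantity that depends only on $u_1,\dots,u_{k-1}$, and then follows its flow. This map is therefore continuous and injective. The actual maps are uniformly Lipschitz in $u$, because none of these transfers starts from a sink. The covering argument and the lower bound above apply unchanged.
\end{proof}

\subsection{Ergodicity criterion}

\begin{proof}[Proof of Proposition \ref{ergo}]
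(a) We may assume $C_0,b\ge0$. Define $\gamma$ by $e^{-\gamma T}=\lambda$, and set $A=e^{C_0T}/\lambda$ and $A'=Ab/(1-e^{-\gamma})$. We claim that
\[
P_tW\le Ae^{-\gamma t}W+A'(1-e^{-\gamma t}).
\]
This is clear for $t\le T$. If $t>T$ and the claim holds up to time $t-1$, then
\[
P_tW(x)\le Ae^{-\gamma(t-\tau)}(\lambda W(x)+b)+A'(1-e^{-\gamma(t-\tau)})\le Ae^{-\gamma t}W(x)+A'(1-e^{-\gamma t}),
\]
because $\lambda e^{\gamma\tau}\le1$ and $e^{\gamma\tau}(A'-Ab)\ge A'$.

(b) We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}. Suppose that a Markov kernel $P$ satisfies $PW\le\lambda W+b$ with $\lambda<1$, and that $P(x,\cdot)\ge\nu\ne0$ on $\{W\le R\}$ for some $R>2b/(1-\lambda)$. Then $P$ has a unique invariant probability $\pi$, we have $\pi(W)<\infty$, and there is $\rho<1$ such that $|P^kg-\pi(g)|\le C\rho^kW$ for all $|g|\le W$.

This applies to $P_T$ for large $T$, with $\lambda=1/2$, $b=C$ and $R=5C$. Each $\pi P_s$ is $P_T$-invariant, so it equals $\pi$. By \eqref{lyap} we have $P_sW\le2CW$, so the bound extends to all real times. Finally, let $\pi(A)>0$ and $h(x)=\P_x(\int_0^\infty\one_A(X(t))dt=\infty)$. Since $P_th=h$, the function $h$ is constant, and it is positive by Poincar\'e recurrence. L\'evy's zero-one law gives $h=1$, which is Harris recurrence.
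\end{proof}

\subsection{The stability condition}

\begin{proof}[Proof of Theorem \ref{general}]
Since $e^u\le1+u+u^2$ for $|u|\le1$, a random variable $Z$ with $|Z|\le B$ and $\E Z\le-1$ satisfies
\begin{equation}\label{taylor}
\E e^{\eta Z}\le1-\eta/2\qquad\text{for }0<\eta\le1/(2B^2).
\end{equation}
Fix a closed class $K$. For $s\in\{-1,0,1\}$, set $\ell_s(x)=2|x_U|+s|x_K|$ and $W_s=e^{\eta\ell_s}$. Pathwise,
\begin{equation}\label{path}
\ell_s(X(t))-\ell_s(X(0))\le2Mt-I(t).
\end{equation}

\noindent\textbf{Step 1: the patches outside the closed classes.}
Let $T_1,B,R_1$ be given by Proposition \ref{drain} with $D=2M+1$. Apply \eqref{taylor} to $2MT_1-I(T_1)\wedge B$. For all small $\eta$,
\begin{equation}\label{drift1}
P_{T_1}W_s(x)\le(1-\eta/2)W_s(x)\qquad\text{if }|x_U|\ge R_1 .
\end{equation}
Turning every patch outside $U$ into a sink with constant growth does not change the law of $X_U$. So $X_U$ satisfies the conclusion of Proposition \ref{small}(a). By \eqref{path}, \eqref{drift1} and Proposition \ref{ergo}, it is exponentially $W_0$-ergodic. In particular $\pi_U$ exists and is unique. The function $\iota(x_U)=\E_xI_K(1)$ is at most $|x_U|+M$, and $\E_xI_K(T)=\sum_{k<T}P_k\iota(x_U)$ for integer $T$. Hence, uniformly over integers $T$ and over $|x_U|\le R_1$,
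\begin{equation}\label{average}
\E_x|X_U(T)|+|\E_xI_K(T)-a_KT|\le C .
\end{equation}

\noindent\textbf{Step 2: drift of a closed class.}
Suppose that $s=1$ and $d:=\overline\Delta_K<0$, or that $s=-1$ and $d:=-\underline\Delta_K<0$. Let $\eps=|d|/(2+4M)$. Choose $L$ such that
\[
s\Big(a_K+\sum_{i\in K}\phi_i(x_i)\Big)\le d+\eps\qquad\text{if }\min_{i\in K}x_i\ge L .
\]
The left side is at most $d+\eps+2M$ everywhere. Let $L'$ be given by Proposition \ref{spread}, let $T_2$ be an integer, and put $R_2=nL'+MT_2$.

Let $|x_U|<R_1$ and $|x_K|\ge R_2$. At each time in $[0,T_2]$ some patch of $K$ holds at least $L'$. All patches of $K$ then hold at least $L$, unless $X\in\mathcal B(L,L')$. Now $|X_K(t)|=|x_K|+I_K(t)+\int_0^t\sum_{i\in K}\phi_i(X_i(u))du$, so \eqref{average} and Proposition \ref{spread} give
\[
\E_x\ell_s(X(T_2))-\ell_s(x)\le C+(d+\eps+2M\eps)T_2=C+dT_2/2,
\]
with $C$ independent of $T_2$. Fix $T_2$ so that this is at most $-1$. The increment of $\ell_s$ is bounded in absolute value by $4(R_1+MT_2)$, so \eqref{taylor} applies. Together with \eqref{drift1}, we obtain for all small $\eta$ and a suitable $\tau(x)\in\{T_1,T_2\}$:
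\begin{equation}\label{drift2}
P_{\tau(x)}W_s(x)\le(1-\eta/2)W_s(x)\qquad\text{for }x\notin\mathcal C:=\{|x_U|<R_1,\ |x_K|<R_2\}.
\end{equation}

\noindent\textbf{Step 3: proof of (i).}
The function $W_1$ is bounded on $\mathcal C$. By \eqref{path}, \eqref{drift2} and Proposition \ref{ergo}(a), it satisfies \eqref{lyap}. So does the sum $W$ of these functions over all closed classes, with a common $\eta$, and $W\ge F_{\eta/n}$. Since $a_K\ge0$, each closed class contains a sink. Propositions \ref{small}(a) and \ref{ergo}(b) conclude.

\medskip\noindent\textbf{Step 4: proof of (ii).}
Set $\sigma_0=0$ and $\sigma_{k+1}=\sigma_k+\tau(X(\sigma_k))$, up to the first index $\zeta$ with $X(\sigma_\zeta)\in\mathcal C$. By \eqref{drift2},
\[
(1-\eta/2)^{-(k\wedge\zeta)}\,W_{-1}(X(\sigma_{k\wedge\zeta}))
\]
is a nonnegative supermartingale. On $\{\zeta=\infty\}$ we therefore have $W_{-1}(X(\sigma_k))\to0$. Since $|X_K|$ decreases at speed at most $M$, it follows that $|X_K(t)|\to\infty$ on this event. Moreover $W_{-1}\ge e^{-\eta R_2}$ on $\mathcal C$. Thus $q(x)=\P_x(|X_K(t)|\to\infty)$ is at least $1-1/e$ when $|x_K|\ge2|x_U|+R_2+1/\eta$.

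Some source leads to $K$. Otherwise only sinks would lead to $K$, so that $I_K(t)\le|X(0)|$, $a_K=0$ and $\underline\Delta_K\le0$. By Proposition \ref{small}(b), $q$ is then bounded away from $0$ on each set $\{|x_U|\le R\}$. By Step 1, $\liminf_k|X_U(k)|<\infty$ almost surely. By L\'evy's zero-one law, $q(X(k))$ converges to the indicator of $\{|X_K(t)|\to\infty\}$. This indicator therefore equals $1$ almost surely.

\medskip\noindent\textbf{Step 5: proof of (iii).}
Suppose that $\pi$ is an invariant probability. If $K$ contains no sink, then $|X_K|$ is nondecreasing, hence constant under $\P_\pi$. Since a source leads to $K$, this contradicts Proposition \ref{small}(b).

So let $j\in K$ be a sink. The $U$-marginal of $\pi$ is $\pi_U$, so $|X_K(1)|-|X_K(0)|$ is integrable under $\P_\pi$. Its mean is zero, as one sees by truncating both terms and using dominated convergence. Hence $a_K+\sum_{i\in K}\pi(\phi_i)=0$. A long period without transfers empties $j$, so $\pi(x_j=0)>0$ and $\pi(\phi_j)>\inf\phi_j$. Therefore $a_K+\sum_{i\in K}\inf\phi_i<0$, contrary to the hypothesis.
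\end{proof}

\subsection{The optimal weight in the multiplicative setting}

\begin{proof}[Proof of Theorem \ref{mult}]
Drive all copies of the process by the same marked Poisson processes, one for each edge, indexed by $\R$. Since $\phi_i$ is nonincreasing, $\Phi_i(\cdot,t)$ is nondecreasing and $1$-Lipschitz. Transfers are nonnegative linear maps that preserve the total. Hence
\begin{equation}\label{mono}
x\le y\quad\Longrightarrow\quad X^x(t)\le X^y(t)\ \text{ and }\ |X^y(t)|-|y|\le|X^x(t)|-|x| .
\end{equation}
The dynamics of $X^A$ also preserves order. After time $t$, $X^A$ thus dominates a copy restarted empty. So $G_A(t+s)-G_A(t)$ is at most a copy of $G_A(s)$ independent of $G_A(t)$, and
\[
m_A(t)=e^{-\theta(\partial A)t}\,\E e^{\eta G_A(t)}
\]
is submultiplicative. Consequently $\Lambda_A(\eta)<\theta(\partial A)$ if and only if $m_A(t)\to0$, and the decay is then exponential.

\medskip\noindent\textbf{Step 1: existence of $\eta^*$, and (a)$\Leftrightarrow$(b).}
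Let $Z_t$ be the total population at time $0$ of the system started empty at time $-t$. Let $Z_{t,s}$ be the total at time $-t$ of the system started empty at time $-t-s$. By \eqref{mono},
\[
Z_t\le Z_{t+s}\le Z_t+Z_{t,s}\le Z_t+Ms .
\]
So $Z_t$ is continuous and increases to a limit $Z$. By Theorem \ref{general}, $Z$ has the law of $|x|$ under $\pi$. The time $\tau=\inf\{t:Z_t>r\}$ is a stopping time of the time-reversed Poisson processes. On $\{Z>r\}=\{\tau<\infty\}$ we have $Z\le r+\sup_sZ_{\tau,s}$. By the strong Markov property, the last term has the law of $Z$ conditionally on this event. Therefore
\[
\P(Z>r+r')\le\P(Z>r)\,\P(Z>r').
\]
By Fekete's lemma, $-r^{-1}\log\P(Z>r)$ converges to its supremum $\eta^*$, which is positive because $Z<\infty$. This proves the first assertions, and shows that $\E e^{\eta Z}<\infty$ exactly when $\eta<\eta^*$.

\medskip\noindent\textbf{Step 2: (b)$\Rightarrow$(c).}
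Start $X$ from $0$, and let $N_t$ be the event that no edge of $\partial A$ is used during $[0,t]$. It is independent of $X^A$, so $m_A(t)=\E[\one_{N_t}e^{\eta G_A(t)}]$. On $N_t$, the process $X$ agrees with $X^A$ outside $A$ up to time $t$, and
\begin{equation}\label{gap}
|X(t)|-G_A(t)=\int_0^t\sum_{i\in A}\big(\phi_i(X_i(s))-c_i\big)ds\ge0 .
\end{equation}
The variables $\one_{N_t}e^{\eta G_A(t)}$ are thus stochastically dominated by $e^{\eta Z}$, hence uniformly integrable. It suffices to show that they tend to $0$ in probability. This is clear if $\theta(\partial A)>0$. Otherwise $A$ contains a closed class, hence a sink $j$. The integral in \eqref{gap} is then at least $|c_j|\int_0^t\one_{X_j(s)=0}\,ds$. This tends to infinity by Harris recurrence, since $\pi(x_j=0)>0$. As $|X(t)|$ is tight, $G_A(t)\to-\infty$ in probability.

\medskip\noindent\textbf{Step 3: (c)$\Rightarrow$(d).}
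Define a growing set $A_t$ by adding $j$ whenever a transfer occurs from a patch of the current set to $j$. At time $0$, and each time the set changes, start an empty copy of $X^{A_t}$. Let $\widetilde G(t)$ be the sum of the corresponding functionals $G_A$ over the successive intervals of constancy in $[0,t]$. Put $u_A(t)=\E[e^{\eta\widetilde G(t)}\mid A_0=A]$. Conditioning on the first change,
\[
u_A(t)=m_A(t)+\sum_{(i,j)\in\partial A}\theta_{ij}\int_0^tm_A(s)\,u_{A\cup\{j\}}(t-s)\,ds .
\]
By (c) and downward induction on the size of $A$, every $u_A$ decays exponentially. Fix $T\ge1$ such that $u_{\{i\}}(T)<1/2$ for all $i$.

Take $A_0=\{i\}$ and let $r\to\infty$. Since all fractions lie in $(0,1)$, the coordinates of $X^{re_i}(t)$ in $A_t$ tend to infinity. Its other coordinates dominate the current copy of $X^{A_t}$. As the $\phi_j$ are nonincreasing,
\[
\limsup_{r\to\infty}\big(|X^{re_i}(T)|-r\big)=\limsup_{r\to\infty}\int_0^T\sum_j\phi_j(X_j^{re_i}(t))\,dt\le\widetilde G(T).
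\]
These variables are bounded by $MT$. Hence there is $r$ such that $\E e^{\eta(|X^{re_i}(T)|-r)}\le1/2$ for all $i$. If $|x|\ge nr$, then $x\ge re_i$ for some $i$, and \eqref{mono} gives $P_TF_\eta(x)\le F_\eta(x)/2$. Propositions \ref{small}(a) and \ref{ergo} now yield (d). Finally, (d) implies (b) by definition.
\end{proof}

\subsection{The optimal weight in the unitary setting}

In both proofs below, every closed class contains a sink, so Proposition \ref{small}(a) applies. To obtain exponential $W$-ergodicity, it is therefore enough to find a $\mathcal C^1$ function $W>0$, tending to infinity, with $\gen W\le-W$ outside a bounded set. Indeed, Dynkin's formula then gives \eqref{lyap} for a multiple of $W$.

\begin{proof}[Proof of Theorem \ref{unit}]
\textbf{Step 1: a Lyapunov function.}
Let $k$ be a smooth probability density supported in $[1,2]$. By the doubling condition, $y\mapsto\int\Theta(u(1+y))k(u)du$ is comparable to $\Theta$. It is smooth and nondecreasing, and its derivative is $O(\Theta(y)/(1+y))$. After changing $\alpha$, we may thus assume that $\Theta$ is $\mathcal C^1$ and that $(1+y)\Theta'(y)\le p\,\Theta(y)$ for some $p>0$. With $D=2^p$, this implies
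\[
\Theta(y+1)\le D\Theta(y),\qquad\Theta(r)\le n^p\Theta(r/n).
\]
Write $r=|x|$ and $b=\delta\Theta(r)$, and define
\[
w(y)=\frac b{b+\Theta(y)},\qquad f(x)=-\sum_i\int_0^{x_i}w(y)\,dy,\qquad W(x)=\exp\Big(\eta\int_0^r\Theta(y)\,dy+f(x)\Big),
\]
where $\delta,\eta>0$ are chosen below. Since $f\ge-r$ and $\int_0^r\Theta\ge r\Theta(r)/(2D)$, the function $W$ dominates a multiple of $e^{\kappa r\Theta(r)}$ for some $\kappa>0$.

\medskip\noindent\textbf{Step 2: its drift.}
Since $0\le\partial w/\partial b\le1/b$, we have $|\partial_if|\le1+\delta\Theta'(r)r/b\le1+p$. A transfer along $(i,j)$ preserves $r$ and $b$. It changes $f$ by $A-B$, where $A,B\in[0,1]$, $A\le Dw(x_i)$ and $B\ge zw(x_j)/D$. We have $e^{A-B}-1\le2A-B/2$ and $\Theta(x_i)w(x_i)\le b$. The contribution of this edge to $\gen W/W$ is therefore at most
\[
2\alpha Db-\frac{\Theta(x_i)\,z\,w(x_j)}{2D}.
\]
Let $r$ be so large that $b\ge\Theta(1)$. Then $\Theta(x_i)z\ge\Theta(x_i)-b$, so
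\[
\Theta(x_i)\,z\,w(x_j)\ge b(\rho_{ij}-2),\qquad\text{where }\rho_{ij}=\frac{b+\Theta(x_i)}{b+\Theta(x_j)} .
\]
By \eqref{strong}, there are $c,L>0$ such that $\sum_i\phi_i(x_i)\le-c$ whenever all patches of some closed class hold at least $L$. Put $C_1=2\alpha Dn^2+1$ and $\eta=2C_1\delta/c$. Keeping the negative term of one edge only, we get
\[
\frac{\gen W}W\le b\Big[\frac{2C_1}c\sum_i\phi_i(x_i)+C_1-\frac1{2D}\max_{(i,j)\in\Ed}\rho_{ij}\Big]+(1+p)M .
\]
If $\sum_i\phi_i(x_i)\le-c$, the bracket is at most $-1$. Otherwise every closed class has a patch below $L$. There is then a path of length less than $n$ from a patch holding at least $r/n$ to a patch holding less than $L$. For large $r$ we have $b\ge\Theta(L)$, and the product of the $\rho_{ij}$ along this path is at least $1/(2\delta n^p)$. For small $\delta$, it follows that $\max\rho_{ij}\ge(2\delta n^p)^{-1/n}$, and the bracket is again at most $-1$. Since $b\to\infty$, we conclude that $\gen W\le-W$ for large $r$.

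\medskip\noindent\textbf{Step 3: optimality.}
If $\underline c_i>0$, then $v=\inf\phi_i>0$. Choose $R$ with $\pi(|x|\le R)>0$, and let $t=(r+1)/v$. From $|x|\le R$, no transfer occurs during $[0,t]$ with probability at least $\exp(-n^2\alpha\Theta(R+Mt)t)$, and then $|X(t)|>r$. Invariance of $\pi$ and the doubling condition give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The function $g$ is upper semicontinuous, takes finitely many values, and is positive at $e_i$ if $i$ is a source. On the simplex, $\D$ vanishes only at the uniform vector, where $g<0$. So the minimum $k^*=(1+\beta)\kappa^*$ is attained and positive. For $0<k<k^*$, the upper semicontinuous function $kg-\D$ is negative on the simplex, so its maximum there is negative.

\medskip\noindent\textbf{Step 1: upper bound.}
Fix such a $k$, write $r=|x|$, and set
\[
W(x)=\exp\Big(\frac{k\,r^{1+\beta}}{1+\beta}+\frac\beta2\sum_i\int_0^{x_i}\log(1+u)\,du\Big).
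\]
The flow contributes $kr^\beta g(x/r)+O(\log r)$ to $\gen W/W$. A transfer along $(i,j)$ multiplies $W$ by at most $((2+x_j)/(1\vee x_i))^{\beta/2}$. This edge therefore contributes at most $(x_ix_j)^{\beta/2}-x_i^\beta+O(r^{\beta/2})$. Summing over the symmetric set $\Ed$,
\[
\frac{\gen W}W(x)\le r^\beta\,(kg-\D)(x/r)+O(r^{\beta/2}),
\]
which tends to $-\infty$ as $r\to\infty$. This proves the ergodicity statement and, by Markov's inequality, the upper bound on the tail.

\medskip\noindent\textbf{Step 2: a change of measure.}
Let $y$ be a minimizer, $S$ its support and $\lambda=\D(y)$. The function $g$ is constant on vectors with support $S$, so $y$ is a critical point of $\D$ on this face of the simplex. By Euler's identity the Lagrange multiplier is $\beta\lambda$, which means that
\begin{equation}\label{lagrange}
\sum_{j:(i,j)\in\Ed}\Big(1-(y_j/y_i)^{\beta/2}\Big)=\lambda y_i^{1-\beta}\qquad(i\in S).
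\end{equation}
Let $p_i=\frac\beta2\log y_i$ for $i\in S$. Define a law $\Q_x$ by replacing the rates of the edges $(i,j)$ with $i\in S$ by
\[
\tilde\theta_{ij}(x)=\theta_{ij}(x)e^{(1\wedge x_i)(p_j-p_i)}\ \text{ if }j\in S,\qquad\tilde\theta_{ij}=0\ \text{ if }j\notin S .
\]
By Girsanov's formula for jump processes, at a bounded stopping time $\tau$ we have, $\Q_x$-almost surely,
\[
\log\frac{d\Q_x}{d\P_x}\Big|_{\mathcal F_\tau}=\sum_{i\in S}p_iJ_i(\tau)+\int_0^\tau\sum_{(i,j)\in\Ed,\ i\in S}(\theta_{ij}-\tilde\theta_{ij})(X(s))\,ds,
\]
where $J_i$ is the net amount that $i$ has received from the other patches of $S$. Under $\Q_x$ no transfer leaves $S$, so the total amount entering $S$ is at most $|x|+M\tau$. The balance of patch $i$ then gives $|J_i(\tau)|\le C(|x|+\tau)$. The patches with $X_i<1$ contribute $O(1)$ to the integrand. By \eqref{lagrange} and H\"older's inequality, the others contribute at most $\lambda\sum_iX_i^\beta y_i^{1-\beta}\le\lambda|X|^\beta$. Hence
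\begin{equation}\label{density}
\log\frac{d\Q_x}{d\P_x}\Big|_{\mathcal F_\tau}\le\lambda\int_0^\tau|X(s)|^\beta ds+C(|x|+\tau).
\end{equation}

\noindent\textbf{Step 3: lower bound.}
Fix $R\ge M$ with $\pi(|x|\le R)>0$, and $\eps\in(0,1)$ with $v=g(y)-\eps M>0$. Let $|x|\le R$. In each unit time interval, prescribe the transfers issued from $\V\setminus S$ as follows. During the first $\eps$ units of time, these patches, taken by decreasing distance to $S$, are emptied by bursts towards a neighbour closer to $S$. They make no other transfer.

Their total population is then at most $R$ at each integer time. By Section \ref{s:bursts}, each interval follows the prescription with conditional $\Q_x$-probability at least some $q=q(R,\eps)>0$. During such an interval, the sinks outside $S$ are empty for a time at least $1-\eps$, so $|X|$ increases by at least $v$.

Let $t=\lceil r/v\rceil+1$, and let $\tau$ be the first integer time at which $|X|>r$. Let $\Gamma$ be the event that the prescription is followed up to time $\tau\wedge t$. Then $\Q_x(\Gamma)\ge q^t$. On $\Gamma$ we have $\tau\le t$ and, counting intervals backwards from $\tau$,
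\[
\int_0^\tau|X(s)|^\beta ds\le\sum_{l\ge0}(r+M-lv)_+^\beta=\frac{r^{1+\beta}}{(1+\beta)v}+O(r).
\]
By stationarity and \eqref{density},
\[
(t+1)\,\pi(|x|>r)\ge\P_\pi(\tau\le t)\ge\pi(|x|\le R)\exp\Big(-\frac{\lambda\,r^{1+\beta}}{(1+\beta)v}-O(r)\Big).
\]
Let $r\to\infty$, then $\eps\to0$. Since $\lambda/v\to k^*$, the proof is complete.
\end{proof}

\section*{Appendix: On the hypotheses of the multiplicative setting}

As stated in its arXiv version, Theorem 2 of \cite{Mon} asserts stability under the condition $\sum_i\overline c_i<0$. It does not exclude atoms of the $\mu_{ij}$ at $1$, although its proof assumes that there are none. It also allows graphs that are not strongly connected. The two examples below satisfy its hypotheses and are transient. They explain why we take laws on $(0,1)$, and why $a_K$ appears in Theorem \ref{general}. (An atom at $0$ is harmless, since it can be absorbed in the rate.)

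\begin{example}
Take two patches with constant growth $c=(1,-2)$ and rates $\theta_{12}=1$, $\theta_{21}=4$. Let $\mu_{12}$ be uniform, and let $\mu_{21}$ be the average of $\delta_1$ and the uniform law. The sink is empty from each complete transfer, which occurs at rate $2$, until the next transfer from patch $1$. This is two thirds of the time in the long run, so $\liminf|X(t)|/t\ge1/3$.
\end{example}

\begin{example}
Take $\Ed=\{(1,2),(2,3),(3,2)\}$, unit rates and uniform fractions. Let patches $2$ and $3$ be sinks with constant growth $-1$. Let $\phi_1$ be smooth and nonincreasing, equal to $3$ on $[0,20]$ and to $1$ on $[21,\infty)$. Then $\sum_ic_i=-1$. For $K=\{2,3\}$, stationarity gives $a_K=\frac12\int x_1\,d\pi_U=\pi_U(\phi_1)\le3$. Markov's inequality yields $\pi_U(x_1>20)\le3/10$, so $a_K\ge21/10$ and $\underline\Delta_K>0$. By Theorem \ref{general}(ii), the population tends to infinity.
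\end{example}

\end{document}
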